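# Light rays determine the smooth anisotropic conformal structure of a pseudo-Finsler manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javaloyes and Soares proved that a smooth anisotropic conformal change of a pseudo-Finsler metric preserves light rays and the focal points of nondegenerate submanifolds. We prove that, in dimension at least three, every continuous injection taking light rays to light rays is smooth and anisotropically conformal. The signature and the conic domain are arbitrary. Such a map preserves the focal points of all submanifolds, degenerate or not, with their multiplicities. For Finsler spacetimes, continuity can be replaced by a causal hypothesis: every chronological isomorphism between distinguishing Finsler spacetimes is a smooth anisotropically conformal diffeomorphism.

## 1. Introduction

Manifolds are $C^\infty$, Hausdorff and second countable. A *pseudo-Finsler metric* on $M$ is a smooth, positively 2-homogeneous function $L$ on an open conic set $A\subset TM\setminus 0$ whose fundamental tensor $g_v$ (half the fibre Hessian) is nondegenerate. We write $p_v=g_v(v,\cdot)$. The *lightcone* is $\mathcal C=L^{-1}(0)$. Objects belonging to a second manifold $(M',L')$ carry primes.

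A *light ray* is a lightlike geodesic, possibly reparametrized by an increasing homeomorphism. A map $f:M\to M'$ *preserves light rays* if $f\circ\gamma$ is a light ray whenever $\gamma$ is one.

We call $f$ *conformal* if it is a smooth local diffeomorphism and $df(\mathcal C)\subset\mathcal C'$. Since $0$ is a regular value of both $L$ and $L'\circ df$, this means that
$$L'\circ df=\lambda L\quad\text{near }\mathcal C,$$
where $\lambda$ is smooth, 0-homogeneous and nowhere zero. Thus "conformal" always means anisotropically conformal.

### Previous results

Javaloyes and Soares [7] proved that $L$ and $\lambda L$, for smooth $\lambda>0$, have the same light rays. Their main theorem says that the two metrics also have the same $P$-focal points, with multiplicity, when the submanifold $P$ is nondegenerate. Conformally invariant curvatures were constructed by Holland and Sparling [4] and Makhmali [8]. Recently Inagaki, Javaloyes and Marçal [5] obtained the transformation law of the null flag curvature. All these results start from a smooth conformal equivalence.

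Automatic smoothness is known for quadratic cones. Hawking's theorem [3] says that a homeomorphism of Lorentzian spacetimes preserving null geodesics in both directions is a smooth conformal map. Malament [9] reached the same conclusion for bijections preserving continuous timelike curves in both directions, and for chronological isomorphisms of distinguishing spacetimes. See [11] for related pseudo-Riemannian results.

For Finsler spacetimes, the best result I know is due to Bykov and Minguzzi [1, Theorem 29]. It gives smoothness of bijections between strongly causal spacetimes that preserve the Lorentz–Finsler *distance*.

### New results

**Theorem 1.** Let $(M,L)$ and $(M',L')$ be pseudo-Finsler manifolds of dimension $n\ge3$, with $\mathcal C_x\ne\emptyset$ for every $x\in M$. A continuous injection $f:M\to M'$ preserves light rays if and only if it is conformal. In particular, such a map is a $C^\infty$ diffeomorphism onto an open set.

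Nothing is assumed about $f^{-1}$, the signatures, or the size of the cones. Since $A$ may be shrunk, it suffices that $f$ preserve the rays whose directions stay in some open set of lightlike directions. The conclusion then holds over the base of that set.

A *Finsler spacetime* is understood in the sense of [6]. Its lightcone is a smooth field of strongly convex salient cones, and every such field arises in this way. The spacetime is *distinguishing* if $x\mapsto I^+(x)$ and $x\mapsto I^-(x)$ are both injective.

**Theorem 2.** Let $f$ be a bijection between Finsler spacetimes of dimension $n\ge3$. Assume one of the following:

* (a) $f$ and $f^{-1}$ take continuous timelike curves to continuous timelike curves;
* (b) both spacetimes are distinguishing, and $x\ll y\iff f(x)\ll f(y)$.

Then $f$ is a conformal $C^\infty$ diffeomorphism.

Case (b) strengthens the smoothness assertion of [1]. Only the set where the distance is positive has to be preserved, and strong causality is not needed.

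**Theorem 3.** Let $f$ be an injective conformal map, for example a ray-preserving map as in Theorem 1 or a bijection as in Theorem 2. Let $\gamma:[a,b]\to M$ be a lightlike geodesic, and let $\gamma'$ be $f\circ\gamma$ with an affine parameter. Let $P\ni\gamma(a)$ and $Q\ni\gamma(b)$ be arbitrary submanifolds orthogonal to $\gamma$. Then $f(P)$ and $f(Q)$ are orthogonal to $\gamma'$, and:

1. The space of $(P,Q)$-Jacobi fields along $\gamma$ and the space of $(f(P),f(Q))$-Jacobi fields along $\gamma'$ have the same dimension. In particular, focal points correspond, with multiplicity.
2. The $P$-Maslov index of every compact subarc of $\gamma$ equals $\operatorname{sign}\lambda$ times the $f(P)$-Maslov index of its image.

The main theorem of [7] is the focal point statement in the case where $f=\mathrm{id}$, $L'=\lambda L$ and $P$ is nondegenerate.

The dimension and injectivity hypotheses of Theorem 1 cannot be dropped. Let $h$ be a nonsmooth increasing homeomorphism of $\mathbb R$. For $n=2$, the map $(x,y)\mapsto(h(x),y)$ preserves the light rays and the chronology of $dx\,dy$. In Minkowski space of any dimension, with $k$ future lightlike, the noninjective map $x\mapsto h(x^0)k$ preserves future light rays.

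**Methods.** The use of light cones issuing from a null geodesic, and of a functional equation between them, goes back to Hawking [3]. There are two new difficulties in Theorem 1. First, the set of lightlike directions at a point need not be compact and convex neighbourhoods are unavailable, so uniform convergence of rays gives no immediate control of directions. Second, the required transversality is not automatic in higher signature, and a homeomorphism need not transport it. We overcome these by a closed graph argument, invariance of domain in the fibres, and propagation along rays.

Theorem 2 combines Theorem 1 with Malament's idea of analysing the set of discontinuities. Theorem 3 uses the standard symplectic reduction to the space of rays, as in [4, 8].

## 2. The flow of light rays

Let $\pi$ denote the projection to $M$. On $A$ put $\theta_v=p_v\circ d\pi$ and $\omega=d\theta$. The Legendre map $v\mapsto p_v$ is a local diffeomorphism into $T^*M$, so $\omega$ is symplectic. Let $X$ be the geodesic spray, $\Phi_t$ its flow, and $R$ the radial vector field. Then
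$$\iota_X\omega=-\tfrac12dL,\qquad \iota_R\omega=\theta,\qquad \theta(X)=L,\qquad d\Phi_t(R)=R+tX. \tag{1}$$
The last identity follows from $\Phi_t(cv)=c\,\Phi_{ct}(v)$. Cartan's formula gives $\mathcal L_X\theta=\frac12dL$, so $\Phi_t$ preserves the restriction of $\theta$ to $T\mathcal C$.

Along $\mathcal C$ define
$$K=\operatorname{span}(X,R),\qquad \mathcal H=T\mathcal C\cap\ker\theta .$$
By (1), $\mathcal H$ is the $\omega$-orthogonal of $K$ and contains $K$. Hence $K$ is the kernel of $\omega|_{\mathcal H}$.

Fix auxiliary Riemannian metrics on $M$ and $M'$, and let $E\subset\mathcal C$ be the set of unit vectors. The map $\pi:E\to M$ is a submersion with fibres $E_x$ of dimension $n-2$. For $e\in E$, let $\gamma_e$ be the maximal unit-speed light ray with $\dot\gamma_e(0)=e$. Then $\phi_te=\dot\gamma_e(t)$ is a smooth local flow on $E$. Its generator at $e$ is the unique vector of $K_e$ that is tangent to $E$ and projects to $e$. The flow $\Phi|_{\mathcal C}$ is obtained from $\phi$ by a smooth change of time and a smooth positive rescaling of vectors.

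**Lemma 4.** Let $\tilde L=\lambda L$, with $\lambda$ smooth, 0-homogeneous and nowhere zero near $\mathcal C$. Then $\tilde L$ is a pseudo-Finsler metric near $\mathcal C$, and it has the same $\mathcal H$, $K$ and $\phi$ as $L$.

*Proof.* Let $v\in\mathcal C$, and let $\alpha$ be the fibre differential of $\lambda$ at $v$. Then $\alpha(v)=0$ and
$$\tilde p_v=\lambda p_v,\qquad \tilde g_v=\lambda g_v+\alpha\otimes p_v+p_v\otimes\alpha .$$
Suppose $\tilde g_v(w,\cdot)=0$. Evaluating on $v$ gives $p_v(w)=0$, and hence $\lambda w=-\alpha(w)v$. Applying $\alpha$ gives $\alpha(w)=0$, so $w=0$.

On $T\mathcal C$ we have $\tilde\theta=\lambda\theta$ and $\tilde\omega=d\lambda\wedge\theta+\lambda\omega$. Thus $\mathcal H$ is unchanged, and $\tilde\omega=\lambda\omega$ on $\mathcal H$. So $K$ is unchanged, and therefore so is $\phi$. ∎

In particular, conformal maps preserve light rays. This is the implication in Theorem 1 that is due to [7].

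**Lemma 5.** Let $n\ge3$. For nonzero $\alpha\in T_x^*M$ and nonzero $w\in T_xM$, the closed sets $\{e:\alpha(e)=0\}$ and $\{e:p_e(w)=0\}$ are nowhere dense in $E_x$.

*Proof.* The manifold $\mathcal C_x$ has dimension $n-1\ge2$, and its tangent space at $v$ is $\ker p_v$.

If $\alpha$ vanishes on an open piece of $\mathcal C_x$, then $p_v\in\mathbb R\alpha$ on that piece. This is impossible because $v\mapsto p_v$ is an immersion.

If $p_v(w)=0$ on an open piece, differentiation gives $g_v(u,w)=0$ for all $u\in\ker p_v$. Hence $w\in\mathbb Rv$ for every $v$ in the piece, which is also impossible. ∎

The next lemma says that the light cones issuing from a transverse curve foliate an open set.

**Lemma 6.** Let $d_0\in E_y$ and $t_0>0$, and suppose that $x=\gamma_{d_0}(t_0)$ is not conjugate to $y$ along this ray. Let $\sigma$ be a smooth curve with $\sigma(0)=y$ and $p_{d_0}(\dot\sigma(0))\ne0$. Then
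$$\Psi(s,d,t)=\gamma_d(t),\qquad d\in E_{\sigma(s)},$$
is a local diffeomorphism at $(0,d_0,t_0)$. For the function $u=s\circ\Psi^{-1}$, defined near $x$, the differential $du_x$ is a nonzero multiple of $p_{\phi_{t_0}d_0}$.

*Proof.* Passing to affine parameters, we may write $\Psi(s,v)=\pi\Phi_1(v)$ on the $n$-manifold $\{(s,v):v\in\mathcal C_{\sigma(s)}\}$, near a point $(0,v_0)$ with $v_0\in\mathbb R_{>0}d_0$. Invariance of $\theta|_{T\mathcal C}$ gives
$$p_{\Phi_1v_0}\circ d\Psi=p_{v_0}(\dot\sigma(0))\,ds. \tag{2}$$
So $\ker d\Psi\subset\ker ds$. On $\{s=0\}$ the map $\Psi$ is a restriction of $\exp_y$, which is nonsingular at $v_0$. Hence $d\Psi$ is invertible, and (2) gives the last assertion. ∎

Sufficiently short segments of a fixed geodesic near a fixed point have nonconjugate endpoints. Indeed, the matrix of Jacobi fields vanishing at time $s$ with derivative $\mathrm{Id}$ is $(t-s)(\mathrm{Id}+O(t-s))$.

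We also need a form of the rigidity of webs; compare [2, 3].

**Lemma 7.** Let $f$ be continuous near $x$, and let $n\ge2$. Let $u_0,\dots,u_n$ be smooth near $x$, with any $n$ of their differentials independent at $x$. Let $u'_0,\dots,u'_n$ have the same property at $f(x)$. Suppose that $u_i'\circ f=h_i\circ u_i$ near $x$, with each $h_i$ continuous and strictly increasing. Then $f$ is a smooth local diffeomorphism at $x$.

*Proof.* Normalize the functions to vanish at $x$ and $f(x)$, and use $u_1,\dots,u_n$ and $u'_1,\dots,u_n'$ as coordinates. Then $f=h_1\times\dots\times h_n$. By symmetry it suffices to show that $h_1$ is smooth near $0$ with nonzero derivative.

Restricting $u_0'\circ f=h_0\circ u_0$ to the first coordinate plane gives
$$h_0(a(s,t))=b(h_1(s),h_2(t)). \tag{3}$$
Here $a$ and $b$ are smooth. By the independence hypothesis, their partial derivatives $a_1,a_2,b_1,b_2$ do not vanish on small rectangles about the origin.

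By Lebesgue's theorem, $h_2$ has a finite derivative $\kappa$ at some small $t_*$. For *every* small $s$, the right side of (3) is differentiable in $t$ at $t_*$. Since $a(s,\cdot)$ is a diffeomorphism of intervals, $h_0$ is differentiable at $a(s,t_*)$, with derivative $\kappa b_2/a_2$.

Now put $t=t_*$ in (3) and vary $s$. Since $b(\cdot,h_2(t_*))$ is a diffeomorphism of intervals, $h_1$ is differentiable at every small $s$, and
$$\frac{dh_1}{ds}=\kappa\,\frac{a_1}{a_2}(s,t_*)\,\frac{b_2}{b_1}\big(h_1(s),h_2(t_*)\big).$$
This is an ordinary differential equation with smooth right side, so $h_1$ is smooth. As $h_1$ is not constant, $\kappa\ne0$, and the derivative never vanishes. ∎

## 3. Proof of Theorem 1

Let $f$ be a continuous injection that preserves light rays. Parametrizing image rays by arclength defines a map $F:E\to E'$ and continuous strictly increasing functions $\tau(e,\cdot)$, with $\tau(e,0)=0$, such that
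$$f(\gamma_e(t))=\gamma'_{F(e)}(\tau(e,t)),\qquad F(\phi_te)=\phi'_{\tau(e,t)}F(e). \tag{4}$$
No regularity in $e$ is known yet. The map $F$ is injective, because $f$ is injective and an oriented germ of a ray determines its direction.

Let $G\subset E$ be the largest open set on which $F$ is continuous, and put $G_x=G\cap E_x$.

**Step 1. $G$ is dense.** We first show that $F$ has closed graph. Suppose $e_k\to e$ and $F(e_k)\to d\in E'$. Then $d$ is based at $f(\pi e)$. Choose $r>0$ such that $\gamma'_d$ is defined and injective on $[0,r]$. Then choose $t_1>0$ with
$$\gamma_d'(r)\notin f(\gamma_e[0,t_1]).$$

For large $k$ we have $\tau(e_k,t_1)<r$. Otherwise $\tau(e_k,t_k)=r$ along a subsequence, with $t_k\in[0,t_1]$, and a limit in (4) contradicts the choice of $t_1$.

Taking subsequential limits in (4) now gives $f(\gamma_e[0,t_1])\subset\gamma_d'[0,r]$. So an initial arc of $\gamma'_{F(e)}$ lies in the embedded arc $\gamma'_d[0,r]$ and starts at the same point. Hence $F(e)=d$.

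Cover $E'$ by countably many compact sets $Y_j$. Since the graph is closed, each $F^{-1}(Y_j)$ is closed and the restriction of $F$ to it is continuous. By Baire's theorem, the union of the interiors of these sets is dense. This union lies in $G$.

**Step 2. $\tau$ is continuous at $(e,t)$ whenever $e\in G$, and $G$ is $\phi$-invariant.** Let $e_k\to e\in G$, and let $J\ni0$ be a compact interval in the domain of $\gamma_e$. Put $c=\gamma'_{F(e)}$. Since $c$ is an immersion, for all small $\varepsilon>0$ the points $c(r\pm\varepsilon)$ are defined and differ from $c(r)$, for all $r\in\tau(e,J)$.

Suppose that $\tau(e_k,\cdot)$ does not converge to $\tau(e,\cdot)$ uniformly on $J$. These functions agree at $0$. The intermediate value theorem therefore gives such an $\varepsilon$, a fixed sign, and a subsequence with
$$\tau(e_k,t_k)=\tau(e,t_k)\pm\varepsilon,\qquad t_k\to t_*\in J.$$
Since $F(e_k)\to F(e)$, the limit in (4) is $c(\tau(e,t_*))=c(\tau(e,t_*)\pm\varepsilon)$, a contradiction.

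This proves the continuity of $\tau$. The second identity in (4) then shows that $G$ is invariant.

**Step 3. If $G_x\ne\emptyset$, then $f$ is a smooth local diffeomorphism at $x$.** For any $y$, the map $F:G_y\to E'_{f(y)}$ is a continuous injection between $(n-2)$-manifolds. By invariance of domain it is open. Consequently:

> (∗) The preimage in $G_y$ of a closed nowhere dense subset of $E'_{f(y)}$ is closed and nowhere dense in $G_y$.

Fix $e\in G_x$. Choose $t_0>0$ so small that $\gamma_e|_{[-t_0,0]}$ and its image both have nonconjugate endpoints. Put $d_0=\phi_{-t_0}e$ and $y=\pi d_0$. By Step 2, $d_0\in G_y$. By Lemma 5 and (∗), there is $w\in G_y$ with
$$p_{d_0}(w)\ne0,\qquad p'_{F(d_0)}(F(w))\ne0.$$

Apply Lemma 6 to $\sigma=\gamma_w$ in $M$ and to $\sigma'=\gamma'_{F(w)}$ in $M'$. We obtain maps $\Psi,\Psi'$ and smooth functions $u,u'$ near $x,f(x)$. Their differentials at these points are nonzero multiples of $p_e$ and $p'_{F(e)}$. With $h=\tau(w,\cdot)$, equation (4) reads
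$$f(\Psi(s,d,t))=\Psi'\big(h(s),F(d),\tau(d,t)\big).$$
By continuity of $F$ and $\tau$, the argument on the right stays in the neighbourhood on which $\Psi'$ was inverted, provided $(s,d,t)$ is close to $(0,d_0,t_0)$. Therefore
$$u'\circ f=h\circ u\quad\text{near }x. \tag{5}$$

Now choose $e_0,\dots,e_n\in G_x$ successively, so that any $n$ of the $p_{e_i}$ are independent and any $n$ of the $p'_{F(e_i)}$ are independent. At each stage the new covectors must avoid finitely many proper linear subspaces, which Lemma 5 and (∗) allow. Each $e_i$ gives a relation (5), and Lemma 7 applies.

**Step 4. There are no exceptional points.** Let $\Omega$ be the open set on which $f$ is a smooth local diffeomorphism. By Step 3, $\pi(G)\subset\Omega$, so $\Omega$ is dense.

Over $\Omega$ we have $F(e)=df(e)/|df(e)|$, which is continuous. Hence $G=\pi^{-1}(\Omega)$. By Step 2, every light ray that meets $S=M\setminus\Omega$ lies entirely in $S$.

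Suppose $y\in S$. By Lemma 5, choose $d_0,w\in E_y$ with $p_{d_0}(w)\ne0$. The ray $\gamma_w$ lies in $S$, and so do all rays issuing from its points. By Lemma 6 these rays cover a nonempty open set. This contradicts the density of $\Omega$.

Thus $\Omega=M$. The formula for $F$ shows that $df(\mathcal C)\subset\mathcal C'$. ∎

## 4. Proof of Theorem 2

### Local causality

All causal curves are future directed. For $U$ open, write $x\ll_Uy$ if a piecewise smooth timelike curve in $U$ joins $x$ to $y$. Write $x\le_Uy$ if $x=y$ or a piecewise smooth causal curve in $U$ joins them. The corresponding futures and pasts are $I^\pm(x,U)$ and $J^\pm(x,U)$.

In a Finsler spacetime, $E\to M$ is proper. We use the following standard facts; see [6, §6] and [10, §1].

**(C1)** The relation $\ll_U$ is open. If a piecewise smooth causal curve in $U$ from $x$ to $y$ is not a light ray, then $x\ll_Uy$.

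**(C2)** Every point has a basis of open neighbourhoods $U$, which we call *simple*, with these properties:

* $\le_U$ is closed in $U\times U$;
* if a light ray in $U$ joins $x$ to $y$, it is the only such ray, and $x\not\ll_Uy$;
* there is a smooth function $\mathsf t$ on $U$ with $|v|\le d\mathsf t(v)$ for all causal vectors $v$.

Small convex normal neighbourhoods are simple. By the last property, a causal curve in a simple set is injective, and its length is at most the increment of $\mathsf t$.

A continuous curve $c$ is *timelike* if, for every $t_0$ and every open $U\ni c(t_0)$, one has $c(s)\ll_Uc(t_0)$ for $s<t_0$ close to $t_0$, and $c(t_0)\ll_Uc(t)$ for $t>t_0$ close to $t_0$. By compactness, the endpoints of such a curve in an open set $U$ are $\ll_U$-related.

### Hypothesis (b) implies (a)

In a distinguishing spacetime, let $U$ be a simple neighbourhood of $x$. We claim that every timelike curve from $x$ to a point sufficiently close to $x$ stays in $U$.

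Otherwise there are timelike curves from $x$ to points $x_k\to x$ that leave $U$. Fix a coordinate ball $B\ni x$ with compact closure in $U$, and let $y_k$ be the last point of the $k$-th curve on $\partial B$. A subsequence converges to some $y\in\partial B$, and $y\le_Ux$. By (C1), $I^+(x)\subset I^+(y)$. Since $x\ll y_k\to y$, also $I^+(y)\subset I^+(x)$. This contradicts distinction.

Now let $c$ be a continuous timelike curve with $c(t_0)=x$, and let $U'$ be a simple neighbourhood of $f(x)$. Choose $q'\gg f(x)$ close enough for the claim to apply in $M'$. Since $x\ll f^{-1}(q')$, for $t>t_0$ close to $t_0$ we have
$$f(x)\ll f(c(t))\ll q'.$$
By the claim, $f(x)\ll_{U'}f(c(t))$. The time-dual argument treats $t<t_0$. Hence $f\circ c$ is continuous and timelike. The same applies to $f^{-1}$.

### Hypothesis (a) implies the conclusion

The assertions of Steps 1 and 2 hold for $f^{-1}$ as well as for $f$.

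**Step 1. For every $x$ and every simple $U'\ni f(x)$, there is an open $V\ni x$ with $f(J^\pm(x,V))\subset J^\pm(f(x),U')$.**

Take an open $B'\ni f(x)$ with $\overline{B'}\subset U'$. Suppose no open $V\ni x$ satisfies $f(I^+(x,V))\subset B'$. Choose inductively open neighbourhoods $V_k$ shrinking to $x$ and points $x_k$ such that
$$x_k\in I^+(x,V_k),\qquad f(x_k)\notin B',\qquad V_{k+1}\subset I^-(x_k,V_k).$$
Join $x_{k+1}$ to $x_k$ by a timelike curve in $V_k$. These arcs, together with the initial point $x$, form a continuous timelike curve. Its image is discontinuous at the initial point, contrary to (a).

So $f(I^+(x,V))\subset B'$ for some $V$. By (a), this image also lies in $I^+(f(x),U')$. If $z\in J^+(x,V)$, a short timelike curve starting at $z$ lies in $I^+(x,V)$ after its initial point. Continuity of $f$ along this curve and closedness of $\le_{U'}$ give $f(z)\in J^+(f(x),U')$. The past case is dual.

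**Step 2. The set $\Omega$ of continuity points of $f$ is open, and $f|_\Omega$ is conformal.**

Suppose $f$ maps an open set $O$ into a simple set $U'$. We claim that $f$ is continuous on $O$. Let $c$ be a timelike curve with $c(0)=x\in O$. For $z$ in the neighbourhood $I^+(c(-\varepsilon),O)\cap I^-(c(\varepsilon),O)$ of $x$, we have
$$f(c(-\varepsilon))\ll_{U'}f(z)\ll_{U'}f(c(\varepsilon)).$$
Thus $f(z)$ is within distance $\mathsf t(f(c(\varepsilon)))-\mathsf t(f(c(-\varepsilon)))$ of $f(c(-\varepsilon))$. Letting $\varepsilon\to0$ proves the claim.

It follows that $\Omega$ is open, as is the set $\Omega'$ of continuity points of $f^{-1}$. By invariance of domain, $f$ maps $\Omega$ homeomorphically onto $\Omega'$. By (a), it identifies $\ll_W$ with $\ll_{f(W)}$ for every open $W\subset\Omega$.

Let $\gamma$ be a light ray through $x\in\Omega$. Choose simple sets $V,V'$ with $x\in V\subset\Omega$ and $f(x)\in V'\subset f(V)$. Restrict $\gamma$ so that it lies in $W=f^{-1}(V')$. For $s<t$, the point $\gamma(t)$ lies in the closure of $I^+(\gamma(s),W)$ but not in that set. Hence $c=f\circ\gamma$ satisfies
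$$c(s)\le_{V'}c(t),\qquad c(s)\not\ll_{V'}c(t).$$
By (C1), for $s<r<t$ a causal curve in $V'$ from $c(s)$ through $c(r)$ to $c(t)$ is the unique light ray between its endpoints. So the injective curve $c|_{[s,t]}$ parametrizes that ray. Thus $f|_\Omega$ preserves light rays, and Theorem 1 applies.

It remains to show that the closed set $D=M\setminus\Omega$ is empty. Suppose it is not.

**Step 3. Localization.** Take a countable base $\{V_i\}$ of $M$. Take a countable open cover $\{B'_j\}$ of $M'$ such that each $\overline{B'_j}$ is compact and lies in a simple set $U'_j$. By Step 1, the sets
$$D_{ij}=\{x\in D\cap V_i:\ f(I^+(x,V_i)\cup I^-(x,V_i))\subset B_j'\}$$
cover $D$. By Baire's theorem, there are $i,j$ and a simple $O\subset V_i$ such that $D\cap O\ne\emptyset$ and $D_{ij}\cap O$ is dense in $D\cap O$. Write $B'=B_j'$ and $U'=U'_j$.

Since $\ll_O$ is open, $f(I^\pm(x,O))\subset B'$ for every $x\in D\cap O$. The claim in Step 2, and approximation along timelike curves as in Step 1, then give for every $x\in D\cap O$:
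$$I^\pm(x,O)\subset\Omega,\qquad f(J^\pm(x,O))\subset\overline{B'}\subset U', \tag{6}$$
$$x\le_Oz_1\le_Oz_2\ \Longrightarrow\ f(z_1)\le_{U'}f(z_2). \tag{7}$$
For (7), join $z_1$ by timelike curves in $O$ to points slightly beyond $z_2$ on a fixed timelike curve. The images lie in $U'$ by (6), and $\le_{U'}$ is closed.

Fix $y\in D\cap O$ and put $y'=f(y)$.

**Step 4. The discontinuities in $O$ causally related to $y$ lie on one ray.** The map $f^{-1}$ is discontinuous at $y'$. So there are a coordinate ball $B\ni y$ with compact closure in $O$, and points $y'_k\to y'$ with $f^{-1}(y'_k)\notin\overline B$.

Fix a timelike curve ending at $y'$. After passing to a subsequence, there are points $q_k'\to y'$ on it, and timelike curves from $q_k'$ to $y'_k$ that shrink to $y'$. Their preimages are continuous timelike curves whose initial points tend to $y$. Let $z_k$ be the first point of the $k$-th preimage on $\partial B$.

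A subsequence converges to some $z_+\in\partial B$ with $y\le_Oz_+$. Since $f(z_k)\to y'\ne f(z_+)$, we have $z_+\in D$. Dually, there is $z_-\in D\cap O$ with $z_-\ne y$ and $z_-\le_Oy$.

By (6), $z_-\not\ll_Oz_+$. So by (C1), a causal curve in $O$ from $z_-$ through $y$ to $z_+$ is a light ray. Let $\rho$ be its maximal extension in $O$, and let $e_0$ be its direction at $y$. Again by (C1) and (6):

* every point of $D\cap J^+(y,O)$ other than $y$ lies on $\rho$ after $y$, since otherwise it would belong to $I^+(z_-,O)\subset\Omega$;
* if $e\in E_y\setminus\{e_0\}$ and $\gamma_e[-\delta,0]\subset O$, then $\gamma_e[-\delta,0)\subset I^-(z_+,O)\subset\Omega$.

**Step 5. Contradiction.** By the claim in Step 2, there are $x_k\to y$ with $f(x_k)\notin U'$. Fix $e\in E_y\setminus\{e_0\}$ and $\delta>0$ with $\gamma_e[-\delta,0]\subset O$.

The image of $\gamma_e|_{[-\delta,0)}$ is a light ray in $\overline{B'}$. By (C2) it has finite length $r$. Let $\beta$ be its unit-speed parametrization on $[0,r)$. Since $E'\to M'$ is proper, $\beta$ extends to a light ray $\beta:[0,r+\varepsilon]\to U'$. Step 1 gives $\beta(r)=y'$.

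Choose $e_k\in E_{x_k}$ with $e_k\to e$. For large $k$ the segment $\gamma_{e_k}[-\delta,0]$ lies in $O$. It misses $D$, by (6) and because $f(x_k)\notin U'$. Its image is therefore a light ray $\beta_k$, which we parametrize by arclength from $0$.

Since $f$ is smooth near $\gamma_e(-\delta)$, we have $\dot\beta_k(0)\to\dot\beta(0)$. So the maximal extensions of the $\beta_k$ converge to $\beta$ uniformly on $[0,r+\varepsilon]$. As $\beta_k$ ends outside $U'$, its length exceeds $r+\varepsilon$ for large $k$.

Let $0<s\le\varepsilon$. If $f^{-1}$ were continuous at $\beta(r+s)$, then
$$f^{-1}(\beta(r+s))=\lim_k f^{-1}(\beta_k(r+s))\in\gamma_e[-\delta,0].$$
This would give $\beta(r+s)\in\beta[0,r]$, contradicting the injectivity of $\beta$. Hence $z=f^{-1}(\beta(r+s))$ belongs to $D$. For small $s$, Step 1 applied to $f^{-1}$ gives $z\in J^+(y,O)$. By Step 4, $z$ lies on $\rho$ after $y$.

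Carry this out for two different directions $e\neq e_0$, which is possible because $n\ge3$. We obtain rays $\beta^1,\beta^2$ through $y'$ and points $z_1,z_2$ on $\rho$ after $y$, with $f(z_i)$ on $\beta^i$ after $y'$. The two rays have different directions at $y'$. Otherwise they would coincide just before $y'$, contradicting the injectivity of $f$.

Say $y\le_Oz_1\le_Oz_2$. By (7), we can follow $\beta^1$ from $y'$ to $f(z_1)$ and continue causally in $U'$ to $f(z_2)$. By (C1) and (C2), this curve must be the arc of $\beta^2$ from $y'$ to $f(z_2)$. So the two directions at $y'$ agree, a contradiction.

Thus $D=\emptyset$, and Step 2 finishes the proof. ∎

## 5. Proof of Theorem 3

### Definitions

For any submanifold $P$, put
$$\nu P=\{u\in A|_P:\ p_u(TP)=0\}.$$
This is the preimage of the conormal bundle under the Legendre map. It is therefore a conic Lagrangian submanifold of $A$, whether or not $P$ is degenerate.

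Let $v=\dot\gamma(a)$, $w=\dot\gamma(b)$ and $T=b-a>0$. Orthogonality means that $v\in\nu P$ and $w\in\nu Q$. Jacobi fields along $\gamma$ correspond to vectors $\xi\in T_vA$ through $J(t)=d\pi\,d\Phi_{t-a}\xi$. Put
$$\ell_1=T_v\nu P,\qquad \ell_2=d\Phi_{-T}(T_w\nu Q).$$
The *$P$-Jacobi fields* are those with $\xi\in\ell_1$, that is, the variation fields of geodesics normal to $P$. The *$(P,Q)$-Jacobi fields* are those with $\xi\in\ell_1\cap\ell_2$. When $Q$ is a point, $\dim(\ell_1\cap\ell_2)$ is the focal multiplicity.

To compare with [7], differentiate $p_u(W)=0$ using the Chern connection. The condition $\xi\in\ell_1$ becomes
$$J(a)\in T_{\gamma(a)}P,\qquad g_v(D^{\dot\gamma}_\gamma J(a),W)+g_v(v,\nabla^v_{J(a)}W)=0$$
for all vector fields $W$ tangent to $P$. For nondegenerate $P$ this is the second fundamental form condition used in [7].

The *$P$-Maslov index* on $[t_1,t_2]\subset[a,b]$ is the Robbin–Salamon index, relative to $\ell_1$, of the path of Lagrangians
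$$t\mapsto d\Phi_{a-t}(\ker d\pi_{\dot\gamma(t)}).$$
By [12, §2], this index is natural under symplectic isomorphisms and changes sign with $\omega$. It is invariant under homotopies during which the intersection dimensions at the two endpoints stay constant.

### Proof of part 1

Pulling back by $f$, we compare $L$ with $\tilde L=\lambda L$. Orthogonality is preserved because $\tilde p=\lambda p$ on $\mathcal C$.

By conicity and (1), $R\in\ell_1$ and $R-TX\in\ell_2$. Therefore
$$K_v=(\ell_1\cap K_v)+(\ell_2\cap K_v). \tag{8}$$
Taking $\omega$-orthogonals in $K_v\subset\ell_1+\ell_2$ gives $\ell_1\cap\ell_2\subset\mathcal H_v$.

Let $\bar\ell_i$ be the image of $\ell_i\cap\mathcal H_v$ in $\mathcal H_v/K_v$. The map $\ell_1\cap\ell_2\to\bar\ell_1\cap\bar\ell_2$ is onto: by (8), two representatives differing by an element of $K_v$ can be corrected to a common one. Its kernel is $\ell_1\cap\ell_2\cap K_v$. Using (8) again,
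$$\dim(\ell_1\cap\ell_2)=\dim(\bar\ell_1\cap\bar\ell_2)+\dim(T_v\nu P\cap K_v)+\dim(T_w\nu Q\cap K_w)-2. \tag{9}$$

We check that every term on the right is conformally invariant. By Lemma 4, $K$ and $\mathcal H$ are invariant.

Inside $A|_P$, the manifold $\nu P$ is cut out regularly by the functions $u\mapsto p_u(W)$, with $W$ running through a local frame of $TP$. On $\mathcal C$ these functions get multiplied by $\lambda$, and they vanish at $v$. So the kernels of their differentials on $T_v(\mathcal C|_P)$ do not change. Hence $T_v\nu P\cap\mathcal H_v$ is invariant, and likewise $T_w\nu Q\cap\mathcal H_w$.

It remains to compare the transport along $\gamma$. Let $\tilde T$ be the $\tilde L$-affine time of the same segment, with initial velocity $v$. Since $\phi$ is unchanged, for $u\in\mathcal C$ near $v$ we have
$$\tilde\Phi_{\tilde T}(u)=c(u)\,\Phi_{t(u)}(u),$$
with $c>0$ and $t$ smooth, and $t(v)=T$. The derivatives of $c$ and $t$ contribute only multiples of $R$ and $X$. So on $\mathcal H/K$, the map $d\tilde\Phi_{\tilde T}$ equals $d\Phi_T$ followed by the differential of the constant dilation by $c(v)$. Dilations preserve $\nu Q$, $\mathcal H$ and $K$.

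Thus $\bar\ell_1$, $\bar\ell_2$ and the other two dimensions in (9) are unchanged. This proves the first assertion. Applying it to initial subarcs, with $Q$ a point, gives the statement on focal points.

### Proof of part 2

Replacing $L$ by $-L$ changes only the sign of $\omega$, so assume $\lambda>0$. By Lemma 4, the functions $L_s=\lambda^sL$, $0\le s\le1$, are pseudo-Finsler metrics near the cone, and all have $\gamma$ as a light ray.

Parametrize their Lagrangian paths by the original parameter of $\gamma$. The symplectic forms on $T_vA$, the reference Lagrangians and the paths depend continuously on $s$. A continuous choice of symplectic bases makes the forms and the reference Lagrangians constant.

At a parameter $t>a$, the intersection dimension is independent of $s$ by part 1. At $t=a$ it equals $\operatorname{codim}P$. Homotopy invariance now gives the result. ∎
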